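\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The rate of spreading of Dirac particles]{The rate of spreading of Dirac particles in electro-magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-dimensional Dirac operator with translational or rotational symmetry reduces to one-dimensional operators with potentials $V$ and $A$. For arbitrary locally integrable potentials we determine, without time averaging, how fast their absolutely continuous states spread. The time needed to reach distance $L$ is comparable to the infimum $\Lambda(L)$ of an explicit action over position-dependent Lorentz transformations. In particular, the motion is ballistic if and only if $\Lambda(L)=O(L)$. We also find the escape time to leading order and, for regular fields, the asymptotic velocity in the plane. Every transport exponent in $(0,1)$ occurs with purely absolutely continuous spectrum and $A/V\to0$.
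\end{abstract}

\maketitle

\section{Introduction}

An electric field cannot slow down a massless Dirac particle on the line, since any electric potential can be removed by a gauge transformation. A magnetic field can slow it down and even confine it. The two effects compete in the operator
\[
h=-\ri\sigma_1\partial_x-\sigma_2A+V,
\]
which describes a particle in the plane when the fields have a symmetry.

Mehringer and Stockmeyer \cite{MS} treated the case in which the electric potential dominates. They assumed that, outside a compact set, $A$ and $V$ are $C^1$, $\sup|A/V|<1$, and $(A/V)'$ is bounded. For absolutely continuous states $\psi\ne0$ of bounded energy, and $p>0$, they proved
\begin{equation}\label{old}
\frac1T\int_0^T\big\||x|^{p/2}e^{-\ri th}\psi\big\|^2\,\rd t\ge c\,T^p .
\end{equation}
This leaves open for which potentials the motion is ballistic, what happens for the others, whether the time average is needed, and what the velocity is.

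We answer these questions for all $A,V\in L^1_{\rm loc}$. A position-dependent Lorentz transformation has a Lorentz factor $\gamma\ge1$ and leaves a residual magnetic potential $r$. Let $\Lambda(L)$ be the infimum of $\int_0^L(\gamma+|r|)$ over all such transformations. We show that
\begin{equation}\label{new}
c\,t^p\le\big\|\Lambda(x)^{p/2}e^{-\ri th}\psi\big\|^2\le C\,t^p\qquad\text{for all large }t.
\end{equation}
The lower bound holds for every state with an absolutely continuous component, and the upper bound for every localised state. Thus a single function of the potentials gives the rate of spreading at all energies. Ballistic motion is equivalent to $\Lambda(L)=O(L)$, and the hypotheses of \cite{MS} describe one way of meeting this condition. Beyond \eqref{new}, we identify the time of escape from $[0,L]$ up to a factor $1+o(1)$. For slowly varying $A/V$ it is the classical time of flight.

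The proof of \eqref{old} combines a Lorentz boost, which yields a Hilbert--Schmidt bound, with the method of Guarneri, Combes and Last \cite{Gu,Co,La}. Whether the time average in that method can be avoided in dimension one was asked for Schr\"odinger operators in \cite{DMY}. Chen and Li \cite{CL} recently removed it for Jacobi matrices with bounded off-diagonal entries. A limiting velocity distribution for finite-band Szeg\H{o} measures appears in \cite{MC}. Bessonov and Denisov \cite{BD} studied propagation for Dirac operators and strings under the Szeg\H{o} condition. For general Dirac operators the analogue of the theorem of Chen and Li is false (Theorem \ref{slow}), so the correct scale has to be found first.

The idea of using Lorentz boosts comes from \cite{MS}. Changes of basis along the interval were used by Romanov \cite{Ro} to bound transfer matrices of canonical systems. Our argument rests on two observations. First, every Lorentz transformation yields a Hilbert--Schmidt bound, with the exact leading constant. Second, a generalised eigenfunction that carries a current is itself a Lorentz transformation, with no residual potential at its own energy. Its action there is the dwell time in the sense of Smith \cite{Sm}. Together these facts show that dwell times are comparable to $\Lambda$. To pass from dwell times to the dynamics we use a universality limit due to Eichinger, Luki\'c and Simanek \cite{ELS}.

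\medskip
\noindent{\it Plan of the article:} Section \ref{results} contains the statements. Section \ref{basic} recalls the spectral theory we need, and Section \ref{frames} develops the calculus of Lorentz frames. The Hilbert--Schmidt bounds are derived in Section \ref{secHS}, the escape law in Section \ref{secescape}, and the remaining dynamical results in Section \ref{secdyn}. Appendix \ref{appslow} treats the sub-ballistic examples and Appendix \ref{app2d} the two-dimensional operators.

\section{Main results and applications}\label{results}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $H=\boldsymbol\sigma\cdot(-\ri\nabla-\mathbf A)+V$ on $L^2(\R^2,\C^2)$. If $\mathbf A=(0,A(x_1))$ and $V=V(x_1)$, then $H$ is the direct integral of
\[
h(\xi)=-\ri\sigma_1\partial_x+\sigma_2(\xi-A)+V\quad\text{on }L^2(\R,\C^2),\qquad\xi\in\R .
\]
If $\mathbf A=A(|\mathbf x|)|\mathbf x|^{-1}(-x_2,x_1)$ and $V=V(|\mathbf x|)$, then $H$ is the direct sum of
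\[
h_k=-\ri\sigma_1\partial_x+\sigma_2\big(\tfrac kx-A\big)+V\quad\text{on }L^2(\R^+,\C^2),\qquad k\in\Z+\tfrac12 .
\]
We take these decompositions as the definition of $H$. Our only standing assumption is the following.

\begin{hypothesis}
$A$ and $V$ are real and locally integrable on $\R$, respectively on $[0,\infty)$.
\end{hypothesis}

We write $h$ for either operator. We put $x_0=0$, $\ell=|\xi|$ for $h(\xi)$, and $x_0=1$, $\ell=|k|$ for $h_k$. Let $\psi_t=e^{-\ri th}\psi$. By time reversal it suffices to consider $t\to+\infty$. The limits
\[
P^\pm=\operatorname*{s-lim}_{t\to+\infty}e^{\ri th}\,\one_{\{\pm(x-x_0)>0\}}\,e^{-\ri th}P_{ac}(h)
\]
exist and are orthogonal projections commuting with $h$ (see Section \ref{basic}). They select the states that leave to the right and to the left, and $P^-=0$ for $h_k$. Every statement about $+\infty$ has a mirror image at $-\infty$ for $h(\xi)$.

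We call $\psi$ \emph{localised} if $\psi=g(h)\varphi$, where $g\in C_0^\infty(\R)$ and $\varphi\in L^2$ has bounded support. Such states are dense. We denote by $\mathcal T(x,z)$ the transfer matrix of $hu=zu$ from $x_0$ to $x$. The notation $X\asymp Y$ means that $X/Y$ is eventually bounded above and away from zero.

A \emph{Lorentz frame} on a compact interval $I$ is an absolutely continuous map $e:I\to\C^2$ with $e^*\sigma_1e=1$. Its Lorentz factor and its residual potential are
\begin{equation}\label{defr}
\gamma=|e|^2,\qquad r=-\ri(e_1e_2'-e_2e_1')+V(e_1^2-e_2^2)+2\ri Ae_1e_2 .
\end{equation}
We define
\[
\Lambda(I)=\inf_e\int_I(\gamma+|r|)\,\rd x .
\]
This quantity is finite, increases with $I$, and is at least $|I|$. It does not depend on $\xi$ or $k$. We write $\Lambda(x)$ for its value on the interval between $x_0$ and $x$, except that $\Lambda(x)=0$ for $0<x\le1$ on the half-line. The basic example of a frame is the boost $e=2^{-1/2}\exp(\theta\sigma_2/2)(1,1)^{\rm T}$ with real rapidity $\theta(x)$, for which
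\begin{equation}\label{boost}
\gamma=\cosh\theta,\qquad r=\tfrac12\theta'+\ri(A\cosh\theta-V\sinh\theta).
\end{equation}

\begin{theorem}\label{hs}
For every compact interval $I$, contained in $[1,\infty)$ in the case of $h_k$,
\[
\|\one_I(h-\ri)^{-1}\|_{\HS}^2\le(1+\ell)\Lambda(I)+2 .
\]
As $L\to+\infty$ one has $\Lambda(L)\asymp\log\int_{x_0}^L\|\mathcal T(x,\ri)\|^2\,\rd x$. If $P^+\ne0$, then also
\[
\|\one_{[x_0,L]}(h-\ri)^{-1}\|_{\HS}^2\asymp\Lambda(L).
\]
\end{theorem}

The next two theorems are our main results.

\begin{theorem}\label{rate}
Let $p>0$.
\begin{enumerate}[{\rm i)}]
\item If $\psi\in\Ran P_{ac}(h)$, then
\[
\lim_{M\to\infty}\limsup_{t\to\infty}\big\|\one_{\{\Lambda(x)\notin[t/M,\,Mt]\}}\psi_t\big\|=0 .
\]
\item If $P_{ac}(h)\psi\neq0$, then $\liminf_{t\to\infty}t^{-p}\|\Lambda(x)^{p/2}\psi_t\|^2>0$.
\item If $\psi$ is localised, then $\|\Lambda(x)^{p/2}\psi_t\|^2\le C(1+t)^p$ for all $t\ge0$.
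\end{enumerate}
\end{theorem}

\begin{theorem}\label{iff}
If $P^+\ne0$, the following are equivalent.
\begin{enumerate}[{\rm i)}]
\item $\Lambda(L)=O(L)$ as $L\to+\infty$.
\item $\|\one_{[x_0,L]}(h-\ri)^{-1}\|_{\HS}=O(\sqrt L)$.
\item $\log\int_{x_0}^L\|\mathcal T(x,\ri)\|^2\,\rd x=O(L)$.
\item $\lim_{v\downarrow0}\liminf_{t\to\infty}\|\one_{(vt,\infty)}\psi_t\|\ge\|P^+\psi\|$ for every $\psi\in L^2$.
\item $\liminf_{t\to\infty}\|\one_{(vt,\infty)}\psi_t\|>0$ for some $\psi\in L^2$ and some $v>0$.
\item For some localised $\psi$ and some $p>0$, with $x_+=\max(x,0)$,
\[
\liminf_{T\to\infty}T^{-p-1}\int_0^T\|x_+^{p/2}\psi_t\|^2\,\rd t>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $A=\beta V+A_1$, where $\beta$ is locally absolutely continuous and
\[
\sup|\beta|<1,\qquad\int_{|x|\le L}(|\beta'|+|A_1|)\,\rd x=O(L).
\]
Taking $\tanh\theta=\beta$ in \eqref{boost} gives $\Lambda(x)\le C(1+|x|)$. Hence
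\[
\||x|^{p/2}\psi_t\|^2\ge c\,t^p\qquad\text{for all }t\ge0
\]
whenever $P_{ac}(h)\psi\ne0$. (For bounded $t$ use that $\|\min(1,|x|)^{p/2}\psi_t\|$ is continuous and positive.) In \cite[Theorems 2 and 4]{MS} the derivative $\beta'$ is bounded and $A_1$ has compact support, so those theorems are special cases. Theorem \ref{iff} shows in addition that the Hilbert--Schmidt bound of \cite{MS}, for the intervals $[x_0,L]$, is necessary for ballistic motion.
\end{remark}

Domination of $A$ by $V$ is not sufficient. In fact, the boundedness of $(A/V)'$ in \cite{MS} cannot be relaxed to any power growth.

\begin{theorem}\label{slow}
Let $s>0$ and $n=3+3s$. Let $A$ be smooth and even, and $V$ smooth and odd, with
\[
A(x)=2x^s\cos(x^n),\qquad V(x)=\tfrac n2x^{n-1}+x^s+1\qquad(x\ge1).
\]
Then $A/V\to0$ and $(A/V)'=O(|x|^s)$ at infinity. Every $h(\xi)$ has purely absolutely continuous spectrum, and every localised $\psi\ne0$ satisfies
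\[
\||x|^{p/2}\psi_t\|^2\asymp t^{2p/(2+s)}\qquad(p>0).
\]
\end{theorem}

Theorem \ref{rate} is derived from an exact law. Let $u_1(x,z)$ and $u_2(x,z)$ solve $hu=zu$ with values $(1,0)^{\rm T}$ and $(0,\ri)^{\rm T}$ at $x_0$. For $\im z>0$ the Weyl function $m(z)$ is determined by requiring $u_2+mu_1$ to be square integrable at $+\infty$. Let $\Sigma$ be the set of $E\in\R$ at which $m$ has a finite non-tangential limit $m(E)$ with $\im m(E)>0$. For $E\in\Sigma$ the outgoing solution and the \emph{dwell time} are
\[
f(x,E)=\frac{u_2(x,E)+m(E)u_1(x,E)}{\ri\sqrt{2\im m(E)}},\qquad
\tau(L,E)=\int_{x_0}^L|f(x,E)|^2\,\rd x .
\]

\begin{theorem}\label{escape}
Let $\psi\in\Ran P^+$ have spectral measure $\mu$, and let $0<\varepsilon<1$. Then $\mu$ is carried by $\Sigma$, and as $t\to\infty$, uniformly in $L\ge x_0$,
\begin{equation}\label{law}
\begin{aligned}
\|\one_{(L,\infty)}\psi_t\|^2&\ge\mu\{E:\tau(L,E)\le(1-\varepsilon)t\}-o(1),\\
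\|\one_{(L,\infty)}\psi_t\|^2&\le\mu\{E:\tau(L,E)\le(1+\varepsilon)t\}+o(1).
\end{aligned}
\end{equation}
\end{theorem}

The dwell time can be computed when the ratio of the potentials varies slowly, even if it tends to one. Put $a=A-\xi$, respectively $a=A-k/x$.

\begin{hypothesis}[S]
There are $x_*\ge x_0$ and an open interval $\Delta$ such that $A,V$ are locally absolutely continuous on $[x_*,\infty)$ and, for every $E\in\Delta$,
\begin{enumerate}[{\rm i)}]
\item $|a|<|V-E|$ on $[x_*,\infty)$,
\item $\int_{x_*}^L|\theta_E'|\,\rd x=o(\Gamma(L,E))$ as $L\to\infty$, where
\[
\tanh\theta_E=\frac a{V-E},\qquad\Gamma(L,E)=\int_{x_*}^L\frac{|V-E|}{\sqrt{(V-E)^2-a^2}}\,\rd x .
\]
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{classical}
Assume {\rm(S)} and let $\psi\in\Ran P^+\one_\Delta(h)$. Then \eqref{law} holds, uniformly in $L\ge x_*$, with the classical time of flight $\Gamma$ in place of $\tau$.
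\end{theorem}

For example, crossed uniform fields of equal strength, $A=V=x$, satisfy (S) with $\Delta=(-\infty,\xi)$. At time $t$ the component of energy $E$ is then found at $x\sim(\frac92(\xi-E)t^2)^{1/3}$.

We finally return to the plane. Let $\mathcal P^\pm$ be the direct integral, or direct sum, of the projections $P^\pm$. In the rotational case $\mathcal P^+=P_{ac}(H)$ and $\mathcal P^-=0$.

\begin{corollary}\label{cor1}
Parts {\rm i)} and {\rm ii)} of Theorem \ref{rate}, and the equivalence of {\rm i)}, {\rm iv)} and {\rm v)} in Theorem \ref{iff}, hold for $e^{-\ri tH}$. Here $P^+$ and $P_{ac}(h)$ are replaced by $\mathcal P^+$ and $\mathcal P^++\mathcal P^-$, and $x$ is replaced by $x_1$ in the translational case and by $|\mathbf x|$ in the rotational case.
\end{corollary}

\begin{corollary}\label{cor2}
Let $A,V$ be $C^1$ near $+\infty$, and suppose that as $x\to+\infty$
\[
|V|\to\infty,\qquad V'/V^2\to0,\qquad A/V\to\beta\in(-1,1),\qquad(A/V)'\to0 .
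\]
Let $\psi\in\Ran\mathcal P^+$ be normalised, and let $\mathbf x$ be distributed with density $|e^{-\ri tH}\psi|^2$. Then, in probability as $t\to\infty$,
\[
\mathbf x/t\to\big(\sqrt{1-\beta^2},\,\beta\big),\qquad\text{respectively}\qquad|\mathbf x|/t\to\sqrt{1-\beta^2},
\]
in the translational, respectively rotational, case.
\end{corollary}

\begin{remark}
As in \cite{MS}, the lower bounds require absolutely continuous spectrum of the one-dimensional operators; sufficient conditions are given in \cite{SY}. We prove no lower bounds for their singular states, and nothing for fields without symmetry.
\end{remark}

\section{Basic properties of the one-dimensional operators}\label{basic}

For the Weyl theory used in this section see \cite{We}. For $u,v\in\C^2$ put $[v,u]=v^*\sigma_1u$ and $\tilde u=\sigma_3\bar u$. We call $[u,u]$ the \emph{current} of $u$. One has
\begin{equation}\label{conj}
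[\tilde v,\tilde u]=-\overline{[v,u]},\qquad[\tilde v,u]=\det(v,u).
\end{equation}
The conjugation $u\mapsto\tilde u$ commutes with $h=-\ri\sigma_1\partial_x-\sigma_2a+V$ and hence reverses time. The map $\psi(x)\mapsto\sigma_2\psi(-x)$ reflects the potentials of $h(\xi)$. It does not affect $\Lambda$, because $e(x)\mapsto\sigma_2\tilde e(-x)$ maps frames to frames and preserves $\gamma$ and $|r|$. We may therefore concentrate on $+\infty$.

The equation $hu=zu$ is the trace-free system
\begin{equation}\label{ode}
u'=\big(\ri(z-V)\sigma_1-a\sigma_3\big)u .
\end{equation}
The Lagrange identity and its consequence for solutions read
\begin{equation}\label{lagr}
[v,u]'=\ri\big(v^*hu-(hv)^*u\big),\qquad[u,u]'=-2\im z\,|u|^2\quad\text{if }hu=zu .
\end{equation}
Infinite endpoints are always in the limit point case. For $h_k$ the matrix in \eqref{ode} is $k\sigma_3/x$ plus a term integrable at zero. Levinson's theorem \cite{Ea} thus gives solutions of size $x^{|k|}$ and $x^{-|k|}$ as $x\to0$, so zero is in the limit point case as well. Hence $h$ is self-adjoint on its maximal domain.

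Let $h_-$ and $h_+$ be the operators on $\{x<x_0\}$ and $\{x>x_0\}$ for which the second component vanishes at $x_0$. The resolvents of $h$ and $h_-\oplus h_+$ differ by an operator of rank at most two. By the Kuroda--Birman theorem \cite[Theorem XI.9]{RS},
\[
\Omega=\operatorname*{s-lim}_{t\to+\infty}e^{\ri t(h_-\oplus h_+)}e^{-\ri th}P_{ac}(h)
\]
exists and is a unitary equivalence between the absolutely continuous parts. Consequently $P^\pm=\Omega^*\one_{\{\pm(x-x_0)>0\}}\Omega$, and
\begin{equation}\label{wave}
\|\psi_t-e^{-\ri th_+}\Omega\psi\|\to0\qquad(\psi\in\Ran P^+).
\end{equation}
For $h_k$ the resolvent kernel of $h_-$ is bounded, by the asymptotics at zero. So $h_-$ has discrete spectrum and $P^-=0$.

The map $g\mapsto\int u_1(\cdot,E)g(E)\,\rd\rho_1(E)$ is unitary from $L^2(\rho_1)$ onto $L^2((x_0,\infty),\C^2)$ and diagonalises $h_+$. The absolutely continuous part of $\rho_1$ is $\pi^{-1}\one_\Sigma\im m\,\rd E$. If instead the first component is required to vanish at $x_0$, the same holds with $u_2$, a measure $\rho_2$, and $-1/m$ in place of $m$.

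For real $E$ we have $\tilde u_j=u_j$. For $E\in\Sigma$ it follows that $[f,f]=1$ and $f+\tilde f=\sqrt{2\im m}\,u_1$. Thus
\[
(\Psi g)(x)=\frac1{\sqrt{2\pi}}\int_\Sigma\big(f(x,E)+\tilde f(x,E)\big)g(E)\,\rd E
\]
defines a unitary map from $L^2(\Sigma)$ onto $\Ran P_{ac}(h_+)$. In particular, $P^+\ne0$ exactly when $\Sigma$ has positive measure. Putting
\[
\tau_1(L,E)=\im m(E)\int_{x_0}^L|u_1(x,E)|^2\,\rd x=\frac12\int_{x_0}^L|f+\tilde f|^2\,\rd x
\]
and discarding the singular part of $\rho_1$, we obtain
\begin{equation}\label{hslow}
\frac1\pi\int_\Sigma\frac{\tau_1(L,E)}{|E-z|^2}\,\rd E\le\|\one_{[x_0,L]}(h_+-z)^{-1}\|^2_{\HS}.
\end{equation}
The operator on the right is compact. By the Riemann--Lebesgue lemma and \eqref{wave},
\begin{equation}\label{decay}
\|\one_{\{x<L\}}\psi_t\|\to0\qquad(\psi\in\Ran P^+,\ L\text{ fixed}).
\end{equation}

Finally, let $\Pi$ be an orthogonal projection, and let $\psi-\varphi$ be orthogonal to $\varphi$. Then
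\begin{equation}\label{trick}
\|\varphi\|^2=\langle\varphi_t,\psi_t\rangle\le\|\varphi\|\,\|\Pi\psi_t\|+\|(1-\Pi)\varphi_t\|\,\|\psi\| .
\end{equation}
The decoupling and this inequality play the same role in \cite{CL}.

\section{Lorentz frames and dwell times}\label{frames}

Let $[e,e]=1$. By \eqref{conj}, $[\tilde e,\tilde e]=-1$, $[\tilde e,e]=0$ and $|\det(e,\tilde e)|=1$. Every $u\in\C^2$ can be written as $u=\alpha_+e+\alpha_-\tilde e$, with coordinates $\alpha_+=[e,u]$ and $\alpha_-=-[\tilde e,u]$. We put $|u|_e^2=|\alpha_+|^2+|\alpha_-|^2$. Then
\[
[u,u]=|\alpha_+|^2-|\alpha_-|^2,\qquad|\tilde u|_e=|u|_e,\qquad|u|_e^2\le2|e|^2|u|^2 .
\]

For a frame $e$ and $E\in\R$ define
\[
\kappa=\tilde e^*e,\qquad w_E=e^*(h-E)e,\qquad q_E=\tilde e^*(h-E)e .
\]
Clearly $|\kappa|\le\gamma$, and $w_E$ is real by \eqref{lagr}. The function $q_E$ is given by the formula \eqref{defr} for $r$, with $a$ and $V-E$ in place of $A$ and $V$. For $h_k$ we only consider intervals in $[1,\infty)$. Hence
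\begin{equation}\label{qr}
|q_E-r|\le(\ell+|E|)\gamma .
\end{equation}
By \eqref{lagr}, the coordinates of a solution of $hu=(E+\zeta)u$ satisfy
\begin{equation}\label{system}
\begin{aligned}
\alpha_+'&=\ri\big((\zeta\gamma-w_E)\alpha_++(\zeta\bar\kappa-\bar q_E)\alpha_-\big),\\
\alpha_-'&=-\ri\big((\zeta\kappa-q_E)\alpha_++(\zeta\gamma-w_E)\alpha_-\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{gron}
Let $u\neq0$ solve $hu=zu$ on $I$, where $z=E+\ri y$.
\begin{enumerate}[{\rm i)}]
\item For every frame, $\big|(\log|u|_e)'\big|\le|y|\gamma+|q_E|$.
\item If $[u,u]>0$ on $I$, then $\Lambda(I)\le(1+\ell+|z|)\int_I|u|^2/[u,u]\,\rd x$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Use \eqref{system} with $\zeta=\ri y$. The terms with $w_E$ and $\kappa$ cancel, leaving
\[
(|u|_e^2)'=2y\gamma(|\alpha_-|^2-|\alpha_+|^2)+4\re(\ri q_E\alpha_+\bar\alpha_-).
\]
ii) For the frame $e=u/\sqrt{[u,u]}$, the vector $(h-z)e$ is a multiple of $\sigma_1e$. Since $[\tilde e,e]=0$, we get $q_0=z\kappa$. Now use \eqref{qr}.
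\end{proof}

For $E\in\Sigma$ the solution $f(\cdot,E)$ is itself a frame. It has $w_E=q_E=0$ and $\int_{x_0}^L\gamma=\tau(L,E)$, and part ii) gives
\begin{equation}\label{taulow}
\Lambda(L)\le(1+\ell+|E|)\,\tau(L,E).
\end{equation}
The next lemma is a case of the universality theorem of \cite{ELS}. We include a direct proof.

\begin{lemma}\label{univ}
Let $E\in\Sigma$ and $\tau=\tau(L,E)$. Let $\mathcal M_L(\zeta)$ be the matrix that maps the coordinates at $x_0$ to the coordinates at $L$, in the frame $f(\cdot,E)$, for solutions of $hu=(E+\zeta/\tau)u$. Then $\|\mathcal M_L(\zeta)^{\pm1}\|\le e^{2|\zeta|}$, and
\[
\mathcal M_L(\zeta)\binom10\to\binom{e^{\ri\zeta}}0\qquad(L\to\infty)
\]
locally uniformly in $\zeta\in\C$. Moreover, $\tau_1(L,E)/\tau(L,E)\to1$.
\end{lemma}

\begin{proof}
The norm bounds follow from \eqref{system} and Gronwall's inequality. By Montel's theorem it suffices to identify any subsequential limit $(b_+,b_-)$ of the first column. The functions $b_\pm$ are entire, of exponential type, and have no common zero. At $\zeta=0$ the first column equals $(1,0)$, and its derivative equals $(\ri,-\ri\tau^{-1}\int_{x_0}^L\kappa)$. Hence $b_+(0)=1$ and $b_+'(0)=\ri$.

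By \eqref{lagr}, $|b_+|^2-|b_-|^2\ge1$ for $\im\zeta\le0$, with equality on $\R$. If $\im\zeta>0$, then $z=E+\zeta/\tau$ tends to $E$ non-tangentially. The solution $(u_2+m(z)u_1)/(\ri\sqrt{2\im m(E)})$ at energy $z$ has coordinates $(1,0)+o(1)$ at $x_0$ and positive current at $L$. Thus $|b_+|\ge|b_-|$ for these $\zeta$ too.

It follows that $b_+$ has no zeros, so $b_+(\zeta)=e^{\ri\zeta}$ by Hadamard's theorem. Then $b_-$ vanishes on $\R$, hence everywhere. Convergence of the derivatives at zero gives $\int_{x_0}^L\kappa=o(\tau)$. Since $\tau_1=\tau+\re\int_{x_0}^L\kappa$, the last claim follows.
\end{proof}

The eigenfunctions may be very large at a point $L$. However, one frame makes them bounded in the mean over all energies.

\begin{lemma}\label{trace}
For every $L>x_0$ there is $e_L\in\C^2$ with $[e_L,e_L]=1$ and
\[
\int|u_j(L,E)|_{e_L}^2\,\frac{\rd\rho_j(E)}{1+E^2}\le1,\qquad j=1,2 .
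\]
\end{lemma}

\begin{proof}
Let $h\phi=\ri\phi$ with $\int_L^\infty|\phi|^2=\frac12$, and put $e_L=\phi(L)$. Its current is one by \eqref{lagr}. Let $\psi=\int u_jg\,\rd\rho_j$, where $g$ is bounded with compact support. Integrating $[\phi,\psi]'=\ri\phi^*(h+\ri)\psi$ over $(L,\infty)$ gives
\[
\Big|\int[e_L,u_j(L,E)]\,g\,\rd\rho_j\Big|^2\le\frac12\int(1+E^2)|g|^2\,\rd\rho_j .
\]
The claim follows by duality, since $\tilde u_j=u_j$ implies $|u_j|_{e_L}^2=2|[e_L,u_j]|^2$.
\end{proof}

\section{Hilbert--Schmidt bounds}\label{secHS}

\begin{proposition}\label{hsprop}
Let $\hat h$ be $h$, or $h_+$, or the realisation on a compact interval for which the second component vanishes at both ends. Let $I=[b,c]$ lie in the underlying interval, and let $z=E+\ri y$ with $y>0$. Then, for every frame on $I$,
\[
y^2\|\one_I(\hat h-z)^{-1}\|_{\HS}^2\le S+2,\qquad S=\int_I(y\gamma+|q_E|)\,\rd x .
\]
\end{proposition}

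\begin{proof}
Let $u$ and $\phi$ be solutions at energy $z$ that lie in the domain of $\hat h$ near the left and the right endpoint, respectively. Normalise them by $|\det(u,\phi)|=1$. By \eqref{lagr},
\[
U(x):=-[u,u](x)=2y\int_{x'<x}|u|^2,\qquad F(x):=[\phi,\phi](x)=2y\int_{x'>x}|\phi|^2 .
\]
Up to a constant of modulus one, the resolvent kernel is $\phi(x)\tilde u(x')^*$ for $x'<x$ and $u(x)\tilde\phi(x')^*$ for $x'>x$. Therefore
\begin{equation}\label{area}
\|\one_I(\hat h-z)^{-1}\|_{\HS}^2=\frac1{4y^2}\int_I(FU'-F'U)\,\rd x .
\end{equation}

Let $u_\pm$ and $\phi_\pm$ be the coordinates of $u$ and $\phi$. Then $|u_+|\le|u_-|$, $|\phi_-|\le|\phi_+|$ and
\[
0\le|\phi_+||u_-|-|\phi_-||u_+|\le1 .
\]
The square of the middle expression equals $FU+(|\phi_+u_+|-|\phi_-u_-|)^2$. The expression itself is at least $(|\phi_+|-|\phi_-|)|u_-|$ and at least $(|u_-|-|u_+|)|\phi_+|$. Hence
\[
FU\le1,\qquad F\le2\,\frac{|\phi|_e}{|u|_e},\qquad U\le2\,\frac{|u|_e}{|\phi|_e}.
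\]
With Lemma \ref{gron} i) we conclude that $F(b)U(c)\le4e^{2S}$. Since $F$ decreases and $U$ increases,
\[
\int_IFU'\,\rd x\le\int_0^{U(c)}\min\big(F(b),s^{-1}\big)\,\rd s\le1+\log(4e^{2S}).
\]
The same bound holds for $-\int_IF'U$. Inserting both into \eqref{area} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hs}]
The upper bound follows from Proposition \ref{hsprop} and \eqref{qr}. If $P^+\neq0$, then \eqref{hslow}, \eqref{taulow}, Lemma \ref{univ} and Fatou's lemma give
\[
\liminf_{L\to\infty}\frac{\|\one_{[x_0,L]}(h_+-\ri)^{-1}\|^2_{\HS}}{\Lambda(L)}\ge\frac1\pi\int_\Sigma\frac{\rd E}{(1+E^2)(1+\ell+|E|)}>0 .
\]
Passing from $h_+$ to $h$ changes the norm by a bounded amount, because the resolvent difference has finite rank.

It remains to compare $\Lambda$ with the transfer matrix. By conjugation we may consider solutions of $hu=-\ri u$. They satisfy $[u,u](L)=[u,u](x_0)+2\int_{x_0}^L|u|^2$. If $[u,u](x_0)=1$, Lemma \ref{gron} ii) yields
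\[
\Lambda(L)\le\tfrac12(2+\ell)\log\Big(1+2\int_{x_0}^L|u|^2\Big).
\]
Conversely, let $L\ge x_0+1$ and take a frame with $S=\int_{x_0}^L(\gamma+|r|)\le2\Lambda(L)$. There is $x\in[x_0,x_0+1]$ with $\gamma(x)\le S$. By Lemma \ref{gron} i), every solution obeys
\[
[u,u](L)\le|u(L)|_e^2\le2S|u(x)|^2e^{2(1+\ell)S}.
\]
Thus $\log\int_{x_0}^L|u|^2\le C\Lambda(L)$.
\end{proof}

The same argument applied to $h_+$ gives, with \eqref{hslow},
\begin{equation}\label{tauup}
\frac1\pi\int_\Sigma\frac{\tau_1(L,E)}{1+E^2}\,\rd E\le(1+\ell)\Lambda(L)+2 .
\end{equation}

\section{Proof of Theorem \ref{escape}}\label{secescape}

We first show that the functions $\tau(L,\cdot)/\Lambda(L)$ form a compact family. This uses the exact constant in Proposition \ref{hsprop}. The step from weak convergence and a pointwise lower bound to $L^1$ convergence is as in Simon \cite{Si}.

\begin{lemma}\label{compact}
Let $L_n\to\infty$ and $\lambda_n=\Lambda(L_n)$. After passing to a subsequence, there is $d:\Sigma\to(0,\infty)$ such that for almost every $E\in\Sigma$:
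\begin{enumerate}[{\rm i)}]
\item $\tau(L_n,E)/\lambda_n\to d(E)$;
\item $d(E)\le\liminf_n\lambda_n^{-1}\int\gamma$ for every sequence of frames on $[x_0,L_n]$ with $\int|q_E|=o(\lambda_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{tauup}, a subsequence of the measures $\nu_n=\lambda_n^{-1}\one_\Sigma\,\tau_1(L_n,E)\,\rd E$ converges vaguely to a measure $\nu$ with $\int(1+E^2)^{-1}\rd\nu<\infty$. Let $d$ be the density of its absolutely continuous part. For frames as in ii), \eqref{hslow} and Proposition \ref{hsprop} give
\[
\frac1\pi\int\frac{y\,\rd\nu(E')}{(E'-E)^2+y^2}\le\liminf_n\frac1{\lambda_n}\int_{x_0}^{L_n}\gamma\,\rd x\qquad(y>0).
\]
As $y\downarrow0$ the left side tends to $d(E)$ almost everywhere. This proves ii), also along any further subsequence.

Choosing the frame $f(\cdot,E)$ and using Lemma \ref{univ}, we get $d\le\liminf_n\tau_1(L_n,\cdot)/\lambda_n$ almost everywhere on $\Sigma$. Let $K\subset\Sigma$ be compact and null for the singular part of $\nu$. Dominated convergence and vague convergence give, respectively,
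\[
\int_K\Big(d-\frac{\tau_1(L_n,\cdot)}{\lambda_n}\Big)_+\rd E\to0,\qquad
\limsup_n\nu_n(K)\le\nu(K)=\int_Kd\,\rd E .
\]
Hence $\tau_1(L_n,\cdot)/\lambda_n\to d$ in $L^1(K)$. Countably many such sets cover $\Sigma$ up to a null set. A diagonal subsequence therefore satisfies i). Finally, $d>0$ by \eqref{taulow}.
\end{proof}

\begin{lemma}\label{passage}
Take a subsequence as in Lemma \ref{compact}. Let $t_n\ge0$ with $t_n/\lambda_n\to t_*\in[0,\infty]$, and let $g\in L^2(\Sigma)$.
\begin{enumerate}[{\rm i)}]
\item If $g$ vanishes outside $\{d>t_*\}$, then $\|\one_{(L_n,\infty)}e^{-\ri t_nh_+}\Psi g\|\to0$.
\item If $g$ vanishes outside $\{d<t_*\}$, then $\|\one_{(x_0,L_n)}e^{-\ri t_nh_+}\Psi g\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that the current through $L_n$ flows only at times near $\lambda_nd(E)$. By density and Lusin's theorem we may assume that $g$ is bounded and vanishes outside a compact set $K\subset\Sigma$ with the following properties. The function $m$ is continuous on $K$, Lemma \ref{compact} i) holds on $K$, and $d(K)\subset[d_1,d_2]\subset(0,\infty)$. Moreover $t_*<d_1$ in case i) and $t_*>d_2$ in case ii).

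{\it Step 1: truncation.} For $E\in K$ let $F_n^+(E),F_n^-(E)\in\C^2$ be the coordinates of $f(L_n,E)$ and $\tilde f(L_n,E)$ with respect to the vector $e_{L_n}$ of Lemma \ref{trace}. They have equal length. Since $m(K)$ is a compact subset of the upper half-plane, that lemma gives
\begin{equation}\label{tight}
\sup_n\int_K|F_n^\pm|^2\,\rd E<\infty .
\end{equation}
Fix $M>0$. The map $\Theta(v)=v\min(1,M/|v|)$ on $\C^2$ is bounded and Lipschitz, and it commutes with multiplication by phases. Put
\[
g_n=g\min(1,M/|F_n^+|),\qquad G_n^\pm=g_nF_n^\pm=g\,\Theta(F_n^\pm),
\]
extended by zero outside $K$. By \eqref{tight}, $\|g-g_n\|\le C/M$ with $C$ independent of $n$ and $M$.

{\it Step 2: translations.} Fix $s\in\R$ and let $E_n=E+s/\lambda_n$. The initial value $f(x_0,\cdot)$ is uniformly continuous on $K$. So Lemma \ref{univ}, with $\zeta=s\tau(L_n,E)/\lambda_n\to sd(E)$, gives
\[
|F_n^\pm(E_n)-e^{\pm\ri sd(E)}F_n^\pm(E)|\le\epsilon_n(E)\,|F_n^\pm(E)|\qquad\text{if }E,E_n\in K,
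\]
where $\epsilon_n\to0$ pointwise on $K$. The lower sign follows from the upper one by conjugation. By \eqref{tight} the right side tends to zero in measure. Translations act continuously on $g$ and $\one_K$ in $L^2$. Hence the properties of $\Theta$ and bounded convergence yield
\begin{equation}\label{shift}
\|G_n^\pm(\cdot+s/\lambda_n)-e^{\pm\ri sd}G_n^\pm\|_{L^2(\R)}\to0 .
\end{equation}

{\it Step 3: concentration in time.} Write $\widehat G(t)=(2\pi)^{-1/2}\int e^{-\ri tE}G(E)\,\rd E$. Choose a compact interval $J\subset(0,\infty)$ that contains $[d_1,d_2]$ in its interior and does not contain $t_*$. Choose $\chi\in C_0^\infty(J)$ equal to one on $[d_1,d_2]$, and write $\chi(t)=\int\eta(s)e^{\ri st}\,\rd s$ with $\eta\in L^1$.

The function $\int\eta(s)G_n^\pm(\cdot\pm s/\lambda_n)\,\rd s$ has Fourier transform $\chi(\pm t/\lambda_n)\widehat{G_n^\pm}(t)$. By \eqref{shift} and dominated convergence, it differs from $\chi(d)G_n^\pm=G_n^\pm$ by $o(1)$ in $L^2$. Therefore
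\begin{equation}\label{conc}
\int_{\pm t\notin\lambda_nJ}\big|\widehat{G_n^\pm}(t)\big|^2\,\rd t\to0 .
\end{equation}

{\it Step 4: the current.} Let $Q_n(t)=\|\one_{(L_n,\infty)}e^{-\ri th_+}\Psi g_n\|^2$. By \eqref{lagr}, $Q_n'(t)$ is the current of the vector $(e^{-\ri th_+}\Psi g_n)(L_n)$. This vector has coordinates $\widehat{G_n^+}(t)+\widehat{G_n^-}(t)$. So \eqref{conc} implies
\[
\int_{[0,\infty)\setminus\lambda_nJ}|Q_n'(t)|\,\rd t\to0 .
\]
In case i), $t_n$ eventually lies to the left of $\lambda_nJ$. Then $Q_n(t_n)=Q_n(0)+o(1)$, and $Q_n(0)^{1/2}\le\|\one_{(L_n,\infty)}\Psi g\|+C/M$. In case ii), $t_n$ eventually lies to the right of $\lambda_nJ$. By \eqref{decay}, $Q_n(t)\to\|g_n\|^2$ as $t\to\infty$, so $Q_n(t_n)=\|g_n\|^2+o(1)$. In both cases the upper limit of the norm in question is at most $2C/M$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escape}]
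By \eqref{wave} we may replace $\psi_t$ by $e^{-\ri th_+}\Psi g$, where $\Psi g=\Omega\psi$ and $\rd\mu=|g|^2\rd E$. It suffices to show that any sequence $(t_n,L_n)$ with $t_n\to\infty$ has a subsequence along which \eqref{law} holds. If $L_n$ is bounded, both sides of each inequality tend to $\|\psi\|^2$, by \eqref{decay}.

Otherwise we may assume that Lemma \ref{passage} applies. Together with \eqref{trick} it gives
\[
\liminf_n\|\one_{(L_n,\infty)}\psi_{t_n}\|^2\ge\mu\{d<t_*\},\qquad
\liminf_n\|\one_{(x_0,L_n)}\psi_{t_n}\|^2\ge\mu\{d>t_*\}.
\]
Recall that $0<d<\infty$. So, for almost every $E$, we have $d(E)<t_*$ if $\tau(L_n,E)\le(1-\varepsilon)t_n$ infinitely often, and $d(E)>t_*$ if $\tau(L_n,E)>(1+\varepsilon)t_n$ infinitely often. By Fatou's lemma,
\begin{align*}
\limsup_n\mu\{\tau(L_n,\cdot)\le(1-\varepsilon)t_n\}&\le\mu\{d<t_*\},\\
\limsup_n\mu\{\tau(L_n,\cdot)>(1+\varepsilon)t_n\}&\le\mu\{d>t_*\}.
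\end{align*}
This proves the first inequality in \eqref{law} and, after taking complements, the second.
\end{proof}

\section{Proof of Theorems \ref{rate}, \ref{iff} and \ref{classical}}\label{secdyn}

The upper bounds come from the decay of solutions at complex energies, as in \cite{DT}.

\begin{lemma}\label{cone}
For localised $\psi$ there are constants $c$ and $C_N$, $N\ge1$, such that for $L\ge x_0$ and $t\ge0$
\[
\|\one_{(L,\infty)}\psi_t\|\le C_N\Lambda(L)^{-N}\qquad\text{whenever }\Lambda(L)\ge c(1+t).
\]
\end{lemma}

\begin{proof}
Let $\psi=g(h)\varphi$ with $\varphi=0$ on $(b,\infty)$, where $b>x_0$. We take $c>\Lambda(b)$, so that $L>b$. Let $g^\sharp\in C_0^\infty(\C)$ be an extension of $g$ with $|\bar\partial g^\sharp(z)|\le C_N|y|^N$ for all $N$, where $y=\im z$. The Helffer--Sj\"ostrand formula \cite{Da} reads
\[
\psi_t=\frac1\pi\int_\C e^{-\ri tz}\,\bar\partial g^\sharp(z)\,(h-z)^{-1}\varphi\,\rd^2z .
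\]

For non-real $z$ in the support of $g^\sharp$, let $\phi$ be the solution that is square integrable at $+\infty$, and put $W(x)=\int_x^\infty|\phi|^2$. One of $\phi,\tilde\phi$ has current $2|y|W$. Lemma \ref{gron} ii) thus gives $W(L)\le W(x_0)e^{-2c_1|y|\Lambda(L)}$. Gronwall's inequality on $[x_0,b+1]$ gives $W(x_0)\le CW(b)$. Here $c_1,C>0$ do not depend on $z$. On $(b,\infty)$ the function $(h-z)^{-1}\varphi$ is a multiple of $\phi$. Hence
\[
\|\one_{(L,\infty)}(h-z)^{-1}\varphi\|\le C|y|^{-1}e^{-c_1|y|\Lambda(L)}.
\]
If also $c\ge2/c_1$, we obtain $\|\one_{(L,\infty)}\psi_t\|\le C_N\int_\R|y|^{N-1}e^{-c_1|y|\Lambda(L)/2}\,\rd y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For localised $\psi$, Lemma \ref{cone} and its mirror image give $\|\one_{\{\Lambda>s\}}\psi_t\|\le C_Ns^{-N}$ for $s\ge c(1+t)$. Integration in $s$ proves iii). By density, for every $\psi\in L^2$,
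\[
\lim_{M\to\infty}\limsup_{t\to\infty}\|\one_{\{\Lambda>Mt\}}\psi_t\|=0 .
\]

For the other half of i) we may assume $\psi\in\Ran P^+$. Let
\[
L=\sup\{x\ge x_0:\Lambda(x)\le t/M\}.
\]
Then $L\to\infty$ as $t\to\infty$. By Theorem \ref{escape} and Lemma \ref{univ},
\[
\|\one_{\{\Lambda<t/M\}}\psi_t\|^2\le\mu\{\tau(L,\cdot)>t/2\}+o(1)\le\mu\{\tau_1(L,\cdot)>t/4\}+o(1).
\]
Apply \eqref{tauup} at points increasing to $L$. It shows that the last set has measure at most $C(M^{-1}+t^{-1})$ with respect to $(1+E^2)^{-1}\rd E$. Since $\mu$ is finite and absolutely continuous, i) follows.

Part ii) follows from i) and \eqref{trick}, with $\varphi=P_{ac}(h)\psi$, $\Pi=\one_{\{\Lambda\ge t/M\}}$ and $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Conditions i), ii) and iii) are equivalent by Theorem \ref{hs}. Assume i) and put $\varphi=P^+\psi$. Theorem \ref{rate} i) and \eqref{decay} give
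\[
\lim_{v\downarrow0}\limsup_{t\to\infty}\|\one_{\{x\le vt\}}\varphi_t\|=0,
\]
so iv) follows from \eqref{trick}. Since $P^+\ne0$, iv) implies v). By density, v) then holds for a localised state, which implies vi).

Now suppose that i) fails. Choose $L_n\to\infty$ with $\Lambda(L_n)/L_n\to\infty$, and put $T_n=(L_n\Lambda(L_n))^{1/2}$. Let $\psi$ be localised. For large $n$, Lemma \ref{cone} applies to all $L\ge L_n$ and $t\le T_n$. As $\Lambda(L)\ge L-x_0$, we obtain for $2N>p$
\begin{equation}\label{notball}
\sup_{0\le t\le T_n}\|x_+^{p/2}\psi_t\|^2\le L_n^p\|\psi\|^2+C_N^2\int_{L_n}^\infty\frac{pL^{p-1}\,\rd L}{(L-x_0)^{2N}}=o(T_n^p).
\end{equation}
Thus vi) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
For the boost with rapidity $\theta_E$ one finds
\[
\gamma=\cosh\theta_E,\qquad q_E=\tfrac12\theta_E',\qquad w_E=\operatorname{sgn}(V-E)\sqrt{(V-E)^2-a^2}.
\]
In particular $\partial_Ew_E=-\cosh\theta_E$ and $\Gamma=\int_{x_*}^L\cosh\theta_E$. Moreover,
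\begin{equation}\label{lip}
|\partial_E\log\cosh\theta_E|\le\frac1{|V-E|-|a|}\le\frac1{\operatorname{dist}(E,\partial\Delta)},
\end{equation}
because the interval $[V-|a|,V+|a|]$ does not meet $\Delta$.

We first count the eigenvalues $E_j$ of the operator on $[x_*,L]$ from Proposition \ref{hsprop}. For $E\in\Delta$ let $u=(y_1,\ri y_2)^{\rm T}$ solve $hu=Eu$ with $u(x_*)=(1,0)^{\rm T}$. Then $y_1,y_2$ are real. Let $\vartheta(E)$ be the increment of the argument of $Z=y_1+\ri y_2$ over $[x_*,L]$. It is continuous in $E$, and $E$ is an eigenvalue when $\vartheta(E)\in\pi\Z$. In the boosted frame,
\[
\alpha_-=\bar\alpha_+,\qquad\sqrt2\,\alpha_+=\cosh(\theta_E/2)\,Z-\ri\sinh(\theta_E/2)\,\bar Z .
\]
So $\re(\alpha_+/Z)>0$, and \eqref{system} with $\zeta=0$ gives
\[
\Big|\vartheta(E)+\int_{x_*}^Lw_E\,\rd x\Big|\le\pi+\frac12\int_{x_*}^L|\theta_E'|\,\rd x=o(\Gamma(L,E)).
\]

Fix $E\in\Sigma\cap\Delta$, let $D=\operatorname{dist}(E,\partial\Delta)$, and let $0<\delta<D/2$. By the last estimate and \eqref{lip}, each fixed open interval $J\subset(E-\delta,E+\delta)$ contains at least
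\[
\big(\pi^{-1}e^{-2\delta/D}|J|-o(1)\big)\,\Gamma(L,E)
\]
eigenvalues. On the other hand, Proposition \ref{hsprop} with the frame $f(\cdot,E)$ gives
\[
\sum_j\frac y{(E_j-E)^2+y^2}\le\tau(L,E)+\frac2y .
\]
Bounding the summand from below by step functions, we obtain
\[
\liminf_{L\to\infty}\frac{\tau(L,E)}{\Gamma(L,E)}\ge e^{-2\delta/D}\,\frac2\pi\arctan\frac\delta y .
\]
Letting $y\to0$ and then $\delta\to0$ shows that this lower limit is at least one.

Now take a subsequence as in Lemma \ref{compact}. We have just shown that $\limsup_n\Gamma(L_n,E)/\lambda_n\le d(E)$ for almost every $E\in\Sigma\cap\Delta$. Hence the boost, extended by a constant to $[x_0,x_*]$, satisfies $\int|q_E|=o(\lambda_n)$. Lemma \ref{compact} ii) gives the opposite inequality, so $\Gamma(L_n,E)/\lambda_n\to d(E)$. The proof of Theorem \ref{escape} now applies with $\Gamma$ in place of $\tau$.
\end{proof}

\appendix

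\section{Proof of Theorem \ref{slow}}\label{appslow}

The bounds on $A/V$ are immediate. We claim that for $E<1$ every non-zero solution of $h(\xi)u=Eu$ satisfies
\begin{equation}\label{growth}
\int_1^L|u|^2\,\rd x\asymp L^{1+s/2}.
\end{equation}
Put $u=e^{-\ri\sigma_1x^n/2}v$. Then \eqref{ode} becomes $v'=(B_0+B_1)v$, where
\[
B_0=\ri(E-1-x^s)\sigma_1-x^s\sigma_3,\qquad B_1=\big(\xi e^{\ri\sigma_1x^n}-x^se^{2\ri\sigma_1x^n}\big)\sigma_3 .
\]
Integration by parts shows that $G=-\int_x^\infty B_1$ is $O(x^{s+1-n})$. For large $x$ write $v=(1+G)\phi$. Then
\[
\phi'=(1+G)^{-1}\big(B_0(1+G)+B_1G\big)\phi=\big(B_0+O(x^{2s+1-n})\big)\phi .
\]

Consider first $\phi'=B_0\phi$. Write $\phi=(y_1,\ri y_2)^{\rm T}$ and $\eta=y_1-y_2$. The system is equivalent to
\[
\eta'=(1-E)(y_1+y_2),\qquad\eta''+Q\eta=0,\qquad Q=(1-E)(1-E+2x^s).
\]
Since $Q^{-1/4}(Q^{-1/4})''$ is integrable at infinity, the Liouville--Green formula \cite{Ea} gives solutions with
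\[
\eta_\pm\sim Q^{-1/4}e^{\pm\ri\int\sqrt Q},\qquad\eta_\pm'\sim\pm\ri Q^{1/4}e^{\pm\ri\int\sqrt Q}.
\]
A fundamental matrix $Y$ has constant determinant, so $\|Y^{\pm1}\|=O(x^{s/4})$. The integral of $\sqrt Q\,e^{2\ri\int\sqrt Q}$ is bounded, so $\int_1^L|Yc|^2\asymp L^{1+s/2}$ for every $c\ne0$.

After conjugation by $Y$, the error term is $O(x^{5s/2+1-n})=O(x^{-2})$, which is integrable. Every non-zero solution of the full system thus has the form $\phi=Y(c+o(1))$ with $c\ne0$. This proves \eqref{growth}. The map $u(x)\mapsto\sigma_1u(-x)$ transforms $h(\xi)$ into $-h(\xi)$. So the same growth holds at $-\infty$ for $E>-1$.

We now use subordinacy theory \cite{GP,Gi}, in its version for Dirac systems \cite{Be}. A solution is subordinate at an endpoint if its truncated $L^2$ norm is asymptotically negligible compared with that of every independent solution. The singular part of $h(\xi)$ is carried by the energies at which some solution is subordinate at both ends. Up to a null set, $\Sigma$ consists of the energies with no subordinate solution at $+\infty$. Hence $h(\xi)$ is purely absolutely continuous, and $\Sigma$ contains almost every $E<1$.

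By \eqref{growth} and \eqref{taulow}, $\Lambda(L)=O(L^{1+s/2})$. The reverse bound follows from \eqref{growth}, \eqref{tauup} and Fatou's lemma. The left end is treated in the same way, so $\Lambda(x)\asymp|x|^{1+s/2}$. It remains to apply Theorem \ref{rate} with the exponent $2p/(2+s)$. \qed

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{app2d}

The function $\Lambda$ is the same for all fibres. Theorem \ref{rate} i) therefore passes to $H$, by Fatou's lemma in $t$ and dominated convergence in $M$. So does \eqref{decay}. Theorem \ref{rate} ii) and the implications i) $\Rightarrow$ iv) $\Rightarrow$ v) of Theorem \ref{iff} then follow as before.

If $\Lambda(L)$ is not $O(L)$, then \eqref{notball} and density give $\|\one_{(vT_n,\infty)}\psi_{T_n}\|\to0$ for every $v>0$ and every state in every fibre. The times $T_n$ do not depend on the fibre, so v) fails for $H$ by dominated convergence. This proves Corollary \ref{cor1}.

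Under the assumptions of Corollary \ref{cor2} we have $\tanh\theta_E\to\beta$ and $\theta_E'\to0$. Hence (S) holds for every fibre and every bounded $\Delta$, and $\Gamma(L,E)/L\to(1-\beta^2)^{-1/2}$. Theorem \ref{classical} with $L=vt$, density and dominated convergence give the limits of $x_1/t$ and $|\mathbf x|/t$.

It remains to treat $x_2$ in the translational case. Since $x_2=\ri\partial_\xi$ and $\partial_\xi h(\xi)=\sigma_2$, Duhamel's formula gives, on the domain of $x_2$,
\begin{equation}\label{duh}
e^{\ri tH}\Big(\frac{x_2}t-\beta\Big)e^{-\ri tH}=\frac{x_2}t+R_t,\qquad R_t=\frac1t\int_0^te^{\ri sH}(\sigma_2-\beta)e^{-\ri sH}\,\rd s .
\end{equation}
We claim that $R_t\psi\to0$ for $\psi\in\Ran\mathcal P^+$. As $\|R_t\|\le2$, it suffices to prove this in each fibre for $\psi\in\Ran P^+\cap\mathcal D(h)$.

Let $\chi$ be a smooth cut-off that equals one near $+\infty$ and is supported far to the right. Put $\omega=\chi/V$. Both $\omega$ and $\omega'$ are bounded and tend to zero at $+\infty$. A direct computation shows that $\omega\sigma_2$ preserves the maximal domain $\mathcal D(h)$, and that there
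\[
2\chi\,(\sigma_2-a/V)=(h\,\omega\sigma_2-\omega\sigma_2h)+2\omega\sigma_2h-\omega'\sigma_3 .
\]
The commutator is a time derivative and contributes $O(1/t)$ to the average. Applied to $\psi_s$, the other two terms tend to zero, by \eqref{decay} for $\psi$ and $h\psi$. So does the difference between $\sigma_2-\beta$ and $\chi(\sigma_2-a/V)$. This proves the claim.

Finally, choose $\varphi\in\mathcal D(x_2)$ with $\|\psi-\varphi\|<\delta$. By \eqref{duh} and Chebyshev's inequality,
\[
\limsup_{t\to\infty}\big\|\one_{\{|x_2/t-\beta|>\varepsilon\}}e^{-\ri tH}\psi\big\|\le\delta+2\delta/\varepsilon .
\]
Letting $\delta\to0$ completes the proof. \qed

\end{document}
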